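\documentclass[a4paper,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
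\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{KZ Doctrines as Free Cocompletions in Good Yoneda Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a KZ doctrine is locally fully faithful precisely when, after a
full embedding of its 2-category, it becomes the free cocompletion under a set
of weights of categories internal to a presheaf topos. The ambient Yoneda
structure has the right ideal property and is good, and the admissible maps of
Bunge and Funk are those whose nerve lands in the cocompletion. The construction
applies to all KZ doctrines, including relative ones.
\end{abstract}

\maketitle

\section{Introduction}

Two of the standard axiomatizations of category theory start from the map which
sends an object of a category to its representable presheaf. The KZ doctrines of
Kock \cite{kock} and Z\"oberlein \cite{zob} retain its universal property as a
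free cocompletion, and the Yoneda structures of Street and Walters \cite{SW}
retain the Yoneda lemma. Walker \cite[Theorem 18]{walker} showed that a locally
fully faithful KZ doctrine $(P,y)$, with the admissible maps of Bunge and Funk
\cite{BF}, satisfies the axioms of a Yoneda structure except for the requirement
that the admissible maps form a right ideal. He also observed that this
requirement can fail, and so can the further axiom which makes a Yoneda structure
\emph{good} \cite[Remarks 9 and 20]{walker}.

Di Liberti and Loregian \cite{DL} subsequently compared Yoneda structures with
relative KZ doctrines for which enough admissible maps are assumed to exist. In
the direction from presheaves to doctrines, Weber \cite{weber}, Koudenburg
\cite{koud} and Arkor and McDermott \cite{AM} give conditions under which formal
presheaf objects are free cocompletions, and \cite{AM} shows that free
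cocompletions in a virtual equipment form relative KZ doctrines. The closest
result we know in the other direction is that of Power, Cattani and Winskel
\cite{PCW}, who characterize the free cocompletions among the KZ monads on
$\mathcal{V}\textnormal{-}\Cat$ by a density condition. There the 2-category is
of a special form and density is a hypothesis.

Our main result, Theorem \ref{main}, makes no assumption on the 2-category or on
the doctrine. Given a KZ doctrine on $\sC$, possibly relative, we construct a
category $\bB$ and a 2-functor $E\colon\sC\to[\bB,\CAT]$. The codomain has a good
Yoneda structure in which every 1-cell coming from $\sC$ is admissible. The
2-functor $E$ turns $y_A\colon A\to PA$ into the free cocompletion of $EA$ under
a set of weights, so that $EPA$ is a full subobject of the presheaf object of
$EA$. A 1-cell is admissible in the sense of Bunge and Funk exactly when its
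nerve factors through this subobject. The failure of the right ideal property in
Walker's theorem is thus always of one kind: $PA$ contains only some of the
presheaves on $A$. For a doctrine on all of $\sC$, the 2-functor $E$ is fully
faithful if and only if the doctrine is locally fully faithful, and we obtain a
characterization of such doctrines (Corollary \ref{char}).

The theorem enlarges both the 2-category and the presheaf objects. Remark
\ref{enlarge} shows that neither enlargement can be avoided, and Remarks
\ref{comma} and \ref{relsharp} rule out two further strengthenings.

We obtain $E$ by evaluation at a category of ``models'' $\sC\to\Cat$, a method
which goes back to Barr's embedding theorem \cite{barr}. The main work is to
enlarge a model so that each weight becomes representable in it, while keeping
$E$ full. An embedding theorem in a similar spirit, which takes a virtual
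equipment as given, is due to Myers \cite{myers}.

\section{Background}

We fix Grothendieck universes $\mathbf{U}\in\mathbf{U}'$. A set is \emph{small}
if it is in bijection with a member of $\mathbf{U}$, and is then tacitly replaced
by a chosen such member. We write $\Set$ and $\Cat$ for small sets and
categories, and $\CAT$ for categories in $\mathbf{U}'$. Our 2-category $\sC$ is
small, which is no restriction since $\mathbf{U}$ may be enlarged. Juxtaposition
denotes composition of 1-cells and whiskering, and $\circ$ denotes vertical
composition. Full faithfulness of a 1-cell is meant representably.

A 2-cell $c\colon F\To KL$ exhibits $K$ as a \emph{left extension} of $F$ along
$L$ if $\beta\mapsto\beta L\circ c$ is a bijection from 2-cells $K\To M$ to
2-cells $F\To ML$, for all $M$. A 1-cell $J$ \emph{respects} this extension if
$Jc$ exhibits $JK$ as a left extension. The extension is \emph{pointwise}
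\cite{streetfib} if it remains a left extension after pasting with any comma
object $L/k$. The 2-cell $c$ exhibits $L$ as an \emph{absolute left lifting} if
$\beta\mapsto K\beta\circ cW$ is a bijection from 2-cells $LW\To H$ to 2-cells
$FW\To KH$, for all $W$ and $H$.

\begin{defn}\label{kz}
Let $\bA$ be a set of objects of $\sC$. A \emph{KZ doctrine $(P,y)$ relative to
$\bA$} consists of a 1-cell $y_A\colon A\to PA$ for each $A\in\bA$ and, for all
$A,B\in\bA$ and $F\colon A\to PB$, a left extension $\ol F$ of $F$ along $y_A$
exhibited by an invertible 2-cell $c_F\colon F\To\ol Fy_A$, such that:

(a) $\ol{y_A}$ and $c_{y_A}$ are identities;

(b) for $A,B,C\in\bA$, $F\colon A\to PB$ and $G\colon B\to PC$, the 1-cell
$\ol G$ respects the left extension $\ol F$.

\noindent It is \emph{locally fully faithful} if every $y_A$ is fully faithful.
\end{defn}

When $\bA$ contains every object we speak of a \emph{KZ doctrine on $\sC$}; this
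is the definition of Marmolejo and Wood \cite[Definition 3.1]{MW}. The general
case corresponds to the lax-idempotent relative pseudomonads of \cite{FGHW,ASS}
along a full inclusion. The letters $A$ and $B$ will denote members of $\bA$, and
we often drop the subscript of $y$.

\begin{defn}\label{adm}
An object $X$ is \emph{$P$-cocomplete} if every $F\colon A\to X$ has a left
extension $\ol F$ along $y_A$ which is exhibited by an invertible $c_F$ and
respects the left extension $\ol G$ for every $G\colon B\to PA$. A 1-cell between
$P$-cocomplete objects is a \emph{$P$-homomorphism} if it respects all these left
extensions $\ol F$.

A 1-cell $L\colon A\to Z$ is \emph{$P$-admissible} if there is a left extension
$\varphi\colon y_A\To RL$ of $y_A$ along $L$ which is respected by $\ol H$ for
every $H\colon A\to X$ with $X$ $P$-cocomplete. We then say that $(R,\varphi)$
\emph{witnesses} admissibility.
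\end{defn}

For a KZ doctrine on $\sC$ these are the notions of \cite{MW} and
\cite[Definition 10]{walker}, and $L$ is $P$-admissible if and only if
$PL=\ol{yL}$ has a right adjoint \cite[Proposition 15]{walker}, which is the
condition of Bunge and Funk. Directly from the definitions, $PA$ is
$P$-cocomplete, each $\ol F$ is a $P$-homomorphism, and $1_A$ and $y_A$ are
$P$-admissible, with witnesses $(y_A,1)$ and $(1_{PA},1)$. We fix a choice of
$(\ol F,c_F)$, subject to (a), for every $F\colon A\to X$ with $X$
$P$-cocomplete.

\begin{defn}[{\cite[Definition 3.1]{weber}}]
A \emph{good Yoneda structure} on a finitely complete 2-category consists of:

(1) a class of \emph{admissible} 1-cells which is a right ideal, meaning that
$LF$ is admissible whenever $L$ is; an object is admissible if its identity is;

(2) for each admissible object $\cX$, an admissible 1-cell
$Y\colon\cX\to\wh\cX$;

(3) for each admissible $L\colon\cX\to\cZ$ with $\cX$ admissible, a \emph{nerve}
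$\cZ(L,1)\colon\cZ\to\wh\cX$ and a 2-cell $\chi_L\colon Y\To\cZ(L,1)L$.

\noindent These are subject to two axioms:

(G1) $\chi_L$ exhibits $L$ as an absolute left lifting;

(G2) for $L$ as in (3), any 2-cell $Y\To ML$ which exhibits $L$ as an absolute
left lifting exhibits $M$ as a pointwise left extension.
\end{defn}

A Yoneda structure in the original sense has the same data, and satisfies (G1)
together with three left extension axioms. These follow from (G1) and (G2)
\cite[Proposition 11]{SW}. Axiom (G2) without the word ``pointwise'' is the axiom
(d) of \cite{walker}.

\section{Cocompletions of Indexed Categories}

This section collects what we need about the target of the embedding. The Yoneda
structure is that of Street \cite{streetcosmoi} and Weber \cite{weber}, and the
arguments about cocompletions are adapted from Kelly \cite[Chapter 5]{kelly}.

Let $\bB$ be a small category, whose objects we call \emph{stages}. Let
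$\sD=[\bB,\CAT]$ be the 2-category of functors, strict natural transformations
and modifications. Its finite limits are computed stagewise. The objects of
$[\bB,\Cat]$ are called \emph{small}; they are the categories internal to the
topos $[\bB,\Set]$. We write $\cX_T$ for the value of $\cX$ at $T$, and
$\sigma x$ for the image of $x\in\cX_T$ under $\sigma\colon T\to T'$.

A \emph{presheaf} $W$ on $\cX$ at stage $T$ assigns a small set $W(\sigma,x)$ to
each $\sigma\colon T\to T'$ and $x\in\cX_{T'}$, contravariantly in $x$. It comes
with maps $W(\sigma,x)\to W(\tau\sigma,\tau x)$ which are natural in $x$ and
functorial in $\tau$. These presheaves form a category $\wh\cX_T$, and setting
$(\rho W)(\sigma,x)=W(\sigma\rho,x)$ makes $\wh\cX$ an object of $\sD$. Call
$L\colon\cX\to\cZ$ admissible if all the sets $\cZ_T(Lx,z)$ are small, and then
put
\[
(\cZ(L,1)z)(\sigma,x)=\cZ_{T'}(Lx,\sigma z).
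\]
Let $Y$ be the nerve of the identity, and let $\chi_L$ be given by the action of
$L$ on morphisms. The Yoneda lemma reads $\wh\cX_T(Yx,W)\cong W(1_T,x)$.

\begin{prop}\label{standard}
These data form a good Yoneda structure on $\sD$. Moreover, let $\cX$,
$L\colon\cX\to\cZ$ and $F\colon\cX\to\cZ'$ be admissible. Then $c\colon F\To KL$
exhibits a pointwise left extension if and only if all the maps
\begin{equation}\label{theta}
\begin{gathered}
\Theta\colon\cZ'_T(Kz,z')\longrightarrow
\wh\cX_T\bigl(\cZ(L,1)z,\ \cZ'(F,1)z'\bigr),\\
\Theta(f)(\sigma,x,\alpha)=\sigma f\circ K\alpha\circ c_x
\qquad(\alpha\colon Lx\to\sigma z)
\end{gathered}
\end{equation}
are bijective.
\end{prop}

\begin{proof}
Let $k\colon\cV\to\cZ$ and $H\colon\cV\to\cZ'$, and let $p,q$ be the projections
of $L/k$. A 2-cell $Fp\To Hq$ is a family of maps $\cZ(L,1)kv\to\cZ'(F,1)Hv$,
natural in $T$ and $v\in\cV_T$. If the maps $\Theta$ are bijective, such families
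correspond to 2-cells $Kk\To H$. For the converse take $\cV=\bB(T,-)$.

The right ideal property is clear, and $Y$ is admissible by the Yoneda lemma. By
the same lemma, a 2-cell $\varphi\colon Y\To ML$ amounts to a 2-cell
$\cZ(L,1)\To M$, whose components are the maps
\[
\cZ_T(Lx,z)\longrightarrow\wh\cX_T(Yx,Mz),\qquad f\mapsto Mf\circ\varphi_x,
\]
and $\chi_L$ corresponds to the identity. These maps are all bijective exactly
when $\varphi$ exhibits an absolute left lifting, as one sees by testing with
1-cells out of $\bB(T,-)$. This proves (G1) and reduces (G2) to the case
$\varphi=\chi_L$, where $\Theta$ is bijective by the Yoneda lemma.
\end{proof}

A \emph{weight} is a 1-cell $w\colon\cV\to\wh\cX$ with $\cV$ and $\cX$ small.
Given $F\colon\cX\to\cZ$ with $\cZ$ admissible, a \emph{colimit} $w*F$ is a
1-cell $K\colon\cV\to\cZ$ with a \emph{cocone} $w\To\cZ(F,1)K$ which induces
bijections
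\begin{equation}\label{colim}
\cZ_T(Kv,z)\cong\wh\cX_T\bigl(wv,\ \cZ(F,1)z\bigr).
\end{equation}
To construct it, one need only give the objects $Kv$ and the universal maps
$wv\to\cZ(F,1)Kv$ compatibly with change of stage; the action of $K$ on morphisms
is then forced. A 1-cell \emph{preserves} the colimit if the image of the cocone
is again a colimit. By \eqref{theta}, colimits weighted by the nerve of $L$ are
pointwise left extensions along $L$.

If $\cZ$ is small then $\wh\cZ$ is admissible and has all colimits, namely
\begin{equation}\label{coend}
((w*F)v)(\sigma,z)=\int^{x\in\cX_{T'}}(Fx)(1_{T'},z)\times(wv)(\sigma,x).
\end{equation}
Indeed, a map from this presheaf to $W$ and a map $wv\to\wh\cZ(F,1)W$ are both
given by functions $(Fx)(1,z)\times(wv)(\sigma,x)\to W(\sigma,z)$ which are
dinatural in $x$ and natural in $z$ and in the stage.

Let $\Phi$ be a small set of weights. An object is \emph{$\Phi$-cocomplete} if it
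is admissible and has all colimits with weight in $\Phi$, and a 1-cell is
\emph{$\Phi$-cocontinuous} if it preserves them. A \emph{free
$\Phi$-cocompletion} is a 1-cell $n\colon\cZ\to\cN$ with $\cN$ $\Phi$-cocomplete
such that, for every $\Phi$-cocomplete $\cZ'$, restriction along $n$ is an
equivalence from the $\Phi$-cocontinuous 1-cells $\cN\to\cZ'$ to
$\sD(\cZ,\cZ')$.

\begin{lem}\label{recog}
Let $n\colon\cZ\to\cN$ be a fully faithful 1-cell between small objects. Suppose
that $\cN$ is $\Phi$-cocomplete and that $j=\cN(n,1)$ is $\Phi$-cocontinuous.

(1) If $c\colon H\To Kn$ exhibits a pointwise left extension into an admissible
object $\cZ'$, then $c$ is invertible and $K$ is $\Phi$-cocontinuous.

(2) Suppose that, for each $\Phi$-cocomplete $\cZ'$, every $\cZ\to\cZ'$ has a
pointwise left extension along $n$, and that for every $\Phi$-cocontinuous
$M\colon\cN\to\cZ'$ the identity exhibits $M$ as a pointwise left extension of
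$Mn$. Then $n$ is a free $\Phi$-cocompletion.
\end{lem}

\begin{proof}
Since $jn\cong Y$, the bijection \eqref{theta} at $nz$ says that composition with
$c_z$ is bijective, so $c$ is invertible. For $w\colon\cV\to\wh\cX$ in $\Phi$ and
$G\colon\cX\to\cN$ we have
\begin{align*}
\cZ'_T\bigl(K(w*G)v,z'\bigr)
&\cong\wh\cZ_T\bigl(j(w*G)v,\ \cZ'(H,1)z'\bigr)\\
&\cong\wh\cX_T\bigl(wv,\ \wh\cZ(jG,1)\cZ'(H,1)z'\bigr)
\cong\wh\cX_T\bigl(wv,\ \cZ'(KG,1)z'\bigr).
\end{align*}
The outer bijections both come from $\Theta$, so by its naturality the composite
is induced by the image of the cocone under $K$. This proves (1). In (2),
restriction is essentially surjective by (1), and fully faithful because each $M$
is a left extension of $Mn$.
\end{proof}

\begin{prop}\label{exist}
Every small $\cZ$ has a fully faithful free $\Phi$-cocompletion
$n\colon\cZ\to\Phi(\cZ)$ with $\Phi(\cZ)$ small. These form a locally fully
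faithful KZ doctrine on $[\bB,\Cat]$.
\end{prop}

\begin{proof}
Choose a small infinite regular cardinal $\kappa$ exceeding the total number of
objects of $\cX$, for each $w\colon\cV\to\wh\cX$ in $\Phi$. We build an
increasing chain of small objects $\cZ^\alpha$, for $\alpha\le\kappa$, with fully
faithful 1-cells $j_\alpha\colon\cZ^\alpha\to\wh\cZ$. It suffices to specify
these on objects. Start with $j_0=Y$ and take unions at limit ordinals. To form
$\cZ^{\alpha+1}$, adjoin a copy of the objects of $\cV$ for each
$w\colon\cV\to\wh\cX$ in $\Phi$ and each $F\colon\cX\to\cZ^\alpha$, and let
$j_{\alpha+1}$ be $w*j_\alpha F$ on this copy.

Put $\Phi(\cZ)=\cZ^\kappa$ and $j=j_\kappa$, and let $n$ be the inclusion. By the
Yoneda lemma $j$ is isomorphic to the nerve of $n$. Any $F\colon\cX\to\Phi(\cZ)$
lands in some $\cZ^\alpha$ with $\alpha<\kappa$. The corresponding copy of $\cV$
is sent by the fully faithful $j$ to $w*jF$, and so is $w*F$. Thus $\Phi(\cZ)$ is
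$\Phi$-cocomplete and $j$ is $\Phi$-cocontinuous.

Let $H\colon\cZ\to\cZ'$ with $\cZ'$ $\Phi$-cocomplete. We construct
$K_\alpha=j_\alpha*H$ inductively, each extending the previous ones. Take
$K_0=H$, and let $K_{\alpha+1}$ be $w*K_\alpha F$ on the copy indexed by $(w,F)$.
This has the required property since
\[
\cZ'_T\bigl((w*K_\alpha F)v,z'\bigr)
\cong\wh\cX_T\bigl(wv,\ \wh\cZ(j_\alpha F,1)\cZ'(H,1)z'\bigr)
\cong\wh\cZ_T\bigl(j_{\alpha+1}v,\ \cZ'(H,1)z'\bigr).
\]
If $M\colon\Phi(\cZ)\to\cZ'$ is $\Phi$-cocontinuous, the comparison
$j*(Mn)\To M$ is invertible on $\cZ^0$. Both sides are $\Phi$-cocontinuous by
Lemma \ref{recog}(1), so by induction it is invertible on every $\cZ^\alpha$.
Hence Lemma \ref{recog}(2) applies. Conditions (a) and (b) of Definition \ref{kz}
hold because identities and composites of $\Phi$-cocontinuous 1-cells are
$\Phi$-cocontinuous, and so are left extensions of their restrictions.
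\end{proof}

\section{The Stages of a KZ Doctrine}

We now fix a KZ doctrine $(P,y)$ on $\sC$ relative to $\bA$. For a 2-functor
$S\colon\sC\to\Cat$ we write $SZ$ for its value at $Z$, and abbreviate $S(F)x$,
$S(F)f$ and $S(\alpha)_x$ to $Fx$, $Ff$ and $\alpha_x$. We shall enlarge $S$ to a
2-functor $S^+$ by adjoining two copies of each formal colimit. One copy would
make the weights representable; the second is there to make $E$ full.

A \emph{probe} of an object $Z$ is a 1-cell $K\colon Z\to X$ with $X$
$P$-cocomplete. For a probe $F\colon A\to X$ and a 1-cell $J\colon X\to X'$
between $P$-cocomplete objects, let $\ell_{J,F}\colon\ol{JF}\To J\ol F$ be the
unique 2-cell with $\ell_{J,F}\,y\circ c_{JF}=Jc_F$.

\begin{defn}\label{plus}
The objects of $S^+Z$ are the objects $x$ of $SZ$, called \emph{old}, and the
triples $(i,F,w)$ with $i\in\{0,1\}$, $F\colon A\to Z$, $A\in\bA$ and $w\in SPA$.
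An object $o$ has a \emph{value} $o[K]\in SX$ at each probe $K\colon Z\to X$,
given by
\[
x[K]=Kx,\qquad (i,F,w)[K]=\ol{KF}\,w,
\]
and this is functorial in $K$. For $J\colon X\to X'$ as above, let
\[
\lambda_{J,K}\colon o[JK]\longrightarrow J(o[K])
\]
be the identity if $o$ is old, and $(\ell_{J,KF})_w$ if $o=(i,F,w)$. A morphism
$f\colon o\to o'$ is a family $f_K\colon o[K]\to o'[K]$, natural with respect to
2-cells between probes, such that
\begin{equation}\label{compat}
\lambda_{J,K}\circ f_{JK}=Jf_K\circ\lambda_{J,K}.
\end{equation}
A 1-cell $G\colon Z\to Z'$ acts on old objects as in $S$, and otherwise we put
\[
G(i,F,w)=(i,GF,w),\qquad(Gf)_K=f_{KG},\qquad(\alpha_o)_K=o[K\alpha]
\]
for a 2-cell $\alpha\colon G\To G'$.
\end{defn}

The maps $\lambda$ have the following properties. The first two follow from the
same properties of $\ell$, which are checked by restricting along $y$, and the
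third is the definition of a $P$-homomorphism.

(L1) $\lambda_{J,K}$ is natural in $J$ and in $K$.

(L2) $\lambda_{1,K}=1$ and $\lambda_{J'J,K}=J'\lambda_{J,K}\circ\lambda_{J',JK}$.

(L3) $\lambda_{J,K}$ is invertible if $J$ is a $P$-homomorphism.

We have $(Go)[K]=o[KG]$, and the map $\lambda_{J,K}$ for $Go$ is the map
$\lambda_{J,KG}$ for $o$. With (L1) this shows that $Gf$ and $\alpha_o$ are
morphisms, and that $S^+\colon\sC\to\Cat$ is a strict 2-functor. There are three
kinds of strict 2-natural transformation attached to it.

\begin{itemize}
\item The inclusion $\eta_S\colon S\to S^+$ of the old objects, with
$(\eta_Sf)_K=Kf$.
\item The \emph{swap} $S^+\to S^+$, which replaces $i$ by $1-i$ and leaves the
families $(f_K)$ unchanged. It fixes $\eta_S$, and its fixed objects are exactly
the old ones.
\item For $\sigma\colon S\to S'$, the transformation
$\sigma^+\colon S^+\to S'^+$ which applies $\sigma$ to $x$, to $w$ and to each
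$f_K$. It satisfies $\sigma^+\eta_S=\eta_{S'}\sigma$.
\end{itemize}

The next lemma is the only substantial calculation with $S^+$.

\begin{lem}\label{key}
Let $L\colon A\to Z$ be $P$-admissible with witness $(R,\varphi)$. For
$a\in S^+A$ and $z\in S^+Z$, the map
\[
S^+Z(La,z)\longrightarrow SPA\bigl(a[y],z[R]\bigr),\qquad
f\mapsto f_R\circ a[\varphi]
\]
is a bijection.
\end{lem}

\begin{proof}
For a probe $K$ of $Z$ put $K^*=\ol{KL}$, which is a $P$-homomorphism. By
admissibility $K^*\varphi\circ c_{KL}$ exhibits $K^*R$ as a left extension along
$L$. So there is a unique $\eps_K\colon K^*R\To K$ with
\begin{equation}\label{eps}
\eps_KL\circ K^*\varphi\circ c_{KL}=1_{KL}.
\end{equation}
Let $\nu\colon1_{PA}\To R^*$ be the unique 2-cell with
$\nu y=c_{RL}\circ\varphi$. For $\beta\colon K\To K_1$ and $J\colon X\to X'$ we
have
\begin{equation}\label{three}
\beta\circ\eps_K=\eps_{K_1}\circ\ol{\beta L}R,\qquad
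\eps_R\circ\nu R=1_R,\qquad
\eps_{JK}=J\eps_K\circ\ell_{J,KL}R.
\end{equation}
Indeed, the domain of each equation is a left extension along $L$, and pasting
with its exhibiting 2-cell turns both sides into $\beta L$, $\varphi$ and
$1_{JKL}$ respectively.

Let $g\colon a[y]\to z[R]$. For a $P$-homomorphism $H$ out of $PA$, use (L3) to
define $g^H\colon a[Hy]\to z[HR]$ by
\[
\lambda_{H,R}\circ g^H=Hg\circ\lambda_{H,y}.
\]
By (L1) and (L2) this is natural in $H$, and $g^1=g$. Put
\begin{equation}\label{inverse}
f_K=z[\eps_K]\circ g^{K^*}\circ a[c_{KL}].
\end{equation}

\textsc{Part 1:} \emph{Injectivity.} Suppose $g=f'_R\circ a[\varphi]$ for a
morphism $f'\colon La\to z$. Then $g^H=f'_{HR}\circ a[H\varphi]$ by
\eqref{compat} and (L1). Naturality of $f'$ and \eqref{eps} now give $f_K=f'_K$,
so $g$ determines $f'$.

\textsc{Part 2:} \emph{Surjectivity.} Let $g$ be arbitrary. The family
\eqref{inverse} is natural in $K$ by the first equation of \eqref{three}. By the
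second,
\[
f_R\circ a[\varphi]=z[\eps_R]\circ g^{R^*}\circ a[\nu y]
=z[\eps_R\circ\nu R]\circ g=g.
\]
It remains to verify \eqref{compat}. Write $H=K^*$, $H'=(JK)^*$ and
$\ell=\ell_{J,KL}\colon H'\To JH$. We claim that
\begin{equation}\label{claim}
\lambda_{J,HR}\circ z[\ell R]\circ g^{H'}
=Jg^H\circ\lambda_{J,Hy}\circ a[\ell y].
\end{equation}
Compose both sides with the isomorphism $J\lambda_{H,R}$. By (L2) and (L1) they
become $\ell_{z[R]}\circ H'g\circ\lambda_{H',y}$ and
$JHg\circ\ell_{a[y]}\circ\lambda_{H',y}$, and these agree by naturality of
$S(\ell)$. Using the third equation of \eqref{three}, then \eqref{claim}, then
(L1), we conclude that
\begin{align*}
\lambda_{J,K}\circ f_{JK}
&=J(z[\eps_K])\circ\lambda_{J,HR}\circ z[\ell R]\circ g^{H'}\circ a[c_{JKL}]\\
&=J(z[\eps_K])\circ Jg^H\circ\lambda_{J,Hy}\circ a[Jc_{KL}]
=Jf_K\circ\lambda_{J,KL}.\qedhere
\end{align*}
\end{proof}

If $X$ is $P$-cocomplete then its identity is a probe. We call a morphism $f$ of
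$S^+X$ \emph{weakly invertible} if the component $f_1$ at this probe is
invertible in $SX$.

\begin{lem}\label{stage}
Let $T=S^+$.

(1) If $(R,\varphi)$ witnesses admissibility of $L\colon A\to Z$, then
$f\mapsto Rf\circ\varphi_a$ is a bijection $TZ(La,z)\to TPA(ya,Rz)$. In
particular $T(y_A)$ is fully faithful.

(2) $P$-homomorphisms preserve weakly invertible morphisms. If $f\colon u\to v$
is weakly invertible in $TPA$, then composition with $f$ is a bijection
$TPA(ya,u)\to TPA(ya,v)$ for all $a\in TA$.

(3) For $v\in TPA$, put $v^\flat=(0,1_A,v[1])\in TA$. There is a weakly
invertible morphism $\gamma_v\colon yv^\flat\to v$.

(4) If $X$ is $P$-cocomplete, $u\in TX$ and $x\in SX$, then $f\mapsto f_1$ is a
bijection $TX(u,\eta_Sx)\to SX(u[1],x)$.

(5) The components of $\eta_T\colon T\to T^+$ are faithful.
\end{lem}

\begin{proof}
Lemma \ref{key} for $L=y_A$ says that $f\mapsto f_1$ is a bijection
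\begin{equation}\label{ycase}
TPA(ya,v)\cong SPA\bigl(a[y],v[1]\bigr).
\end{equation}
As $(Rf\circ\varphi_a)_1=f_R\circ a[\varphi]$, statement (1) follows from
\eqref{ycase} and Lemma \ref{key}; its last sentence is the case $L=1_A$. For a
$P$-homomorphism $H$, the morphism $(Hf)_1=f_H$ is isomorphic to $Hf_1$ by
\eqref{compat} and (L3). With \eqref{ycase} this gives (2). For (3), note that
$v^\flat[y]=v[1]$, and let $\gamma_v$ correspond to the identity under
\eqref{ycase}. In (4), equation \eqref{compat} forces
$f_K=Kf_1\circ\lambda_{K,1}$, and by (L1) and (L2) this formula defines a
morphism for every choice of $f_1$. Finally (5) holds because
$(\eta_Tf)_K=Kf$ and $(Kf)_1=f_K$.
\end{proof}

Let $\mathbf{2}$ be the category with one non-identity arrow $0\to1$. Let $\bS$
be the closure, under $(-)^+$ and chosen binary coproducts, of the 2-functors
$\sC(V,-)$ and $\mathbf{2}\times\sC(V,-)$ for $V\in\sC$. This is a small set.

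\begin{defn}\label{E}
Let $\bB$ be the small category whose objects are the 2-functors $S^+$ with
$S\in\bS$, and whose morphisms are all the 2-natural transformations between
them. Let $E\colon\sC\to[\bB,\Cat]$ be the evaluation 2-functor, so that
$(EZ)_T=TZ$.
\end{defn}

If $T$ is a stage then so is $T^+$. By Lemma \ref{stage}(5), two objects or two
parallel morphisms at stage $T$ are equal as soon as their images under $\eta_T$
are equal.

\begin{lem}\label{rigid}
Let $V$ and $Z$ be objects of $\sC$.

(1) Every 1-cell $EV\to EZ$ equals $EF$ for a unique $F\colon V\to Z$.

(2) For a stage $U$, every 1-cell $\bB(U,-)\times EV\to EZ$ is either of the form
$(\sigma,x)\mapsto Fx$ with $F\colon V\to Z$, or of the form
$(\sigma,x)\mapsto\sigma z$ with $z\in UZ$.
\end{lem}

\begin{proof}
We treat both cases together, taking $U$ to be the empty 2-functor for (1). So
let $M$ be a 1-cell which acts on pairs $(\sigma\colon U\to T,\ x\in TV)$. Put
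\[
Q=U+\sC(V,-),\qquad Q'=U+\mathbf{2}\times\sC(V,-),
\]
and let $u\colon U\to Q^+$ and $u'\colon U\to Q'^+$ be the canonical maps. The
swap of $Q^+$ fixes $u$ and $1_V$, so it fixes $M(u,1_V)$. This object is
therefore old: it is some $F\colon V\to Z$ or some $z\in UZ$. Let $M'$ be the
corresponding 1-cell in the statement, so that $M(u,1_V)=M'(u,1_V)$.

A pair $(\sigma,x)$ at stage $T$ determines a transformation
$\rho\colon Q\to T$, and $\rho^+$ carries $(u,1_V)$ to $(\eta_T\sigma,\eta_Tx)$.
By naturality $\eta_TM(\sigma,x)=\eta_TM'(\sigma,x)$. So $M$ and $M'$ agree on
objects.

Let $e\colon(0,1_V)\to(1,1_V)$ be the evident morphism of $Q'V$, regarded in
$Q'^+V$. Then $M(u',e)$ and $M'(u',e)$ are parallel. The projection
$\pi\colon Q'\to Q$ has faithful components, and hence so does $\pi^+$. Since
$\pi^+$ sends $e$ to an identity, it sends both morphisms to identities, and so
they are equal. A pair $(\sigma,f)$ with $f$ a morphism of $TV$ determines a
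transformation $Q'\to T$, and as before we get
$\eta_TM(\sigma,f)=\eta_TM'(\sigma,f)$. Thus $M=M'$. Uniqueness in (1) holds
because $EF$ sends $1_V$ to $F$ at the stage $\sC(V,-)^+$.
\end{proof}

\section{Embedding KZ Doctrines in Yoneda Structures}

We can now state the main result. It refers to the good Yoneda structure of
Proposition \ref{standard}. Every 1-cell $EL$ is admissible for this structure,
since its codomain is small.

\begin{thm}\label{main}
Let $(P,y)$ be a KZ doctrine on a small 2-category $\sC$, relative to any set
$\bA$ of objects. There are a small category $\bB$ and a 2-functor
$E\colon\sC\to[\bB,\Cat]$ with the following properties, where
$\iota_A\colon EPA\to\wh{EA}$ is the nerve of $Ey_A$ and
$\Phi=\{\iota_A\mid A\in\bA\}$.

(1) Each functor $E\colon\sC(V,Z)\to\sD(EV,EZ)$ is bijective on objects. It is an
isomorphism if $Z$ is $P$-cocomplete. If $Z\in\bA$, then 2-cells $EF\To EG$ are
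in bijection with 2-cells $y_ZF\To y_ZG$, with $E\alpha$ corresponding to
$y_Z\alpha$.

(2) For $F\colon A\to X$ with $X$ $P$-cocomplete, $Ec_F$ exhibits $E\ol F$ as a
pointwise left extension of $EF$ along $Ey_A$.

(3) The 1-cells $Ey_A$ and $\iota_A$ are fully faithful, $\iota_A$ is
$\Phi$-cocontinuous, and $Ey_A$ is a free $\Phi$-cocompletion of $EA$.

(4) A 2-cell $\varphi\colon y_A\To RL$ witnesses $P$-admissibility of
$L\colon A\to Z$ if and only if $E\varphi$ exhibits $EL$ as an absolute left
lifting. The 1-cell $L$ is $P$-admissible if and only if the nerve of $EL$
factors up to isomorphism through $\iota_A$, and then the factorization is
\[
\xymatrix@R=1.6em@C=3.5em{EZ\ar[r]^-{ER}\ar[rd]_-{EZ(EL,1)} & EPA\ar[d]^-{\iota_A}\\
 & \wh{EA}.}
\]

(5) If $X$ is $P$-cocomplete then $EX$ is $\Phi$-cocomplete, and the converse
holds when $X\in\bA$ and $y_X$ is fully faithful. A 1-cell $J$ between
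$P$-cocomplete objects is a $P$-homomorphism if and only if $EJ$ is
$\Phi$-cocontinuous.
\end{thm}

\begin{proof}
We take $\bB$ and $E$ from Definition \ref{E}. By Lemma \ref{stage}(1), $Ey_A$ is
fully faithful at each stage, and hence in $\sD$.

\textsc{Part 1:} \emph{Proof of (1).} The first assertion is Lemma
\ref{rigid}(1). Given $m\colon EF\To EG$, let $m_0$ be its component at the
object $1_V$ of the stage $\sC(V,-)^+$. An object $x\in TV$ determines
$\rho\colon\sC(V,-)\to T$, and $\eta_T(m_x)=\rho^+(m_0)$. Hence $m\mapsto m_0$ is
injective. If $Z$ is $P$-cocomplete, Lemma \ref{stage}(4) identifies $m_0$ with a
2-cell $F\To G$, and identifies $(E\alpha)_0$ with $\alpha$. So
$\alpha\mapsto E\alpha$ is bijective. The last assertion follows because $Ey_Z$
is fully faithful and $PZ$ is $P$-cocomplete.

\textsc{Part 2:} \emph{Proof of (2).} Fix a stage $T$, and objects $w\in TPA$ and
$x\in TX$. We must show that the map
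\[
\Theta\colon TX(\ol Fw,x)\longrightarrow
\wh{EA}_T\bigl(\iota_Aw,\ EX(EF,1)x\bigr)
\]
of \eqref{theta} is bijective. An element $\xi$ of the codomain assigns a
morphism $\xi(\sigma,a,\alpha)\colon Fa\to\sigma x$ to each
$\sigma\colon T\to T'$, $a\in T'A$ and $\alpha\colon ya\to\sigma w$, naturally.
Lemma \ref{stage}(3) for $T^+$ provides the object $b=(0,1_A,w)$ and a weakly
invertible $\gamma\colon yb\to\eta_Tw$. Put $\xi_0=\xi(\eta_T,b,\gamma)$.

We claim that $\xi_0$ determines $\xi$. Given $(\sigma,a,\alpha)$, the morphism
$\sigma^+\gamma\colon y\sigma^+b\to\eta_{T'}\sigma w$ is weakly invertible. By
Lemma \ref{stage}(1) and (2) there is a unique $k\colon\eta_{T'}a\to\sigma^+b$
with $\eta_{T'}\alpha=\sigma^+\gamma\circ yk$. Naturality of $\xi$ gives
\[
\eta_{T'}\bigl(\xi(\sigma,a,\alpha)\bigr)
=\xi(\sigma^+\eta_T,\ \eta_{T'}a,\ \sigma^+\gamma\circ yk)
=\sigma^+(\xi_0)\circ Fk,
\]
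and the claim follows since $\eta_{T'}$ is faithful.

Now $(Fb)[1]=\ol Fw$, so by the claim and Lemma \ref{stage}(4) the map
$\xi\mapsto(\xi_0)_1$ is an injection into $TX(\ol Fw,x)$. It sends $\Theta(f)$
to
\[
f\circ\bigl(\ol F\gamma\circ(c_F)_b\bigr)_1.
\]
The second factor is invertible by Lemma \ref{stage}(2), as $\ol F$ is a
$P$-homomorphism. Thus $\Theta$ followed by an injection is a bijection, and so
$\Theta$ is a bijection.

\textsc{Part 3:} \emph{Proof of (3).} For $F=y_A$ the map $\Theta$ is the action
of $\iota_A$ on morphisms, so $\iota_A$ is fully faithful. If $X$ is
$P$-cocomplete, every diagram $EB\to EX$ has the form $EG$ by (1), and
$\iota_B*EG=E\ol G$ by (2). So $EX$ is $\Phi$-cocomplete. This applies in
particular to $X=PA$.

By \eqref{coend}, to say that $\iota_A$ preserves $\iota_B*EG$ for
$G\colon B\to PA$ is to say that, for each stage $T$ and all $a\in TA$ and
$v\in TPB$, the map
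\begin{equation}\label{exact}
\begin{gathered}
\int^{b\in TB}TPA(ya,Gb)\times TPB(yb,v)\longrightarrow TPA(ya,\ol Gv),\\
(g,\beta)\mapsto\ol G\beta\circ(c_G)_b\circ g
\end{gathered}
\end{equation}
is bijective. By Lemma \ref{stage}(1)--(3), the pair $(v^\flat,\gamma_v)$
represents the functor $TPB(y-,v)$ on $TB$. The coend therefore reduces to
$TPA(ya,Gv^\flat)$, and the map becomes composition with
$\ol G\gamma_v\circ(c_G)_{v^\flat}$. This morphism is weakly invertible, so the
map is bijective by Lemma \ref{stage}(2).

We may now apply Lemma \ref{recog}(2) to $Ey_A$. Pointwise left extensions along
$Ey_A$ into a $\Phi$-cocomplete object exist because $\iota_A\in\Phi$. A
$\Phi$-cocontinuous $M$ out of $EPA$ preserves the colimit $\iota_A*Ey_A=1$, and
so is the pointwise left extension of its restriction.

\textsc{Part 4:} \emph{Proof of (4).} The 2-cell $E\varphi$ exhibits an absolute
left lifting exactly when all the maps
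\begin{equation}\label{lift}
TZ(La,z)\longrightarrow TPA(ya,Rz),\qquad f\mapsto Rf\circ\varphi_a
\end{equation}
are bijective, that is, when they form an isomorphism
$EZ(EL,1)\cong\iota_A\,ER$. If $\varphi$ is a witness, this holds by Lemma
\ref{stage}(1).

Conversely, suppose the maps \eqref{lift} are bijective, and let
$H\colon A\to X$ with $X$ $P$-cocomplete. By (2),
\[
TX(\ol HRz,x)\cong\wh{EA}_T\bigl(\iota_ARz,\ EX(EH,1)x\bigr)
\cong\wh{EA}_T\bigl(EZ(EL,1)z,\ EX(EH,1)x\bigr).
\]
The composite is the map \eqref{theta} for the 2-cell
$E(\ol H\varphi\circ c_H)$, which therefore exhibits a left extension in $\sD$.
By (1), $\ol H\varphi\circ c_H$ exhibits a left extension in $\sC$. The case
$H=y_A$ shows that $\varphi$ exhibits a left extension, and the general case
shows that $\ol H$ respects it. So $\varphi$ is a witness.

Finally, suppose $EZ(EL,1)\cong\iota_AM$ for some $M\colon EZ\to EPA$. By the
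Yoneda lemma the isomorphism is induced by a 2-cell $Ey_A\To M\,EL$. By (1) we
have $M=ER$, and this 2-cell has the form $E\varphi$. The maps \eqref{lift} are
then bijective, so $L$ is $P$-admissible.

\textsc{Part 5:} \emph{Proof of (5).} The first assertion was shown in Part 3.
Suppose that $X\in\bA$, that $y_X$ is fully faithful and that $EX$ is
$\Phi$-cocomplete. By (1), $E$ is an isomorphism on each $\sC(V,X)$. So for
$F\colon A\to X$, the pointwise left extension of $EF$ along $Ey_A$ has the form
$(EK,Ec)$, and $(K,c)$ is a left extension in $\sC$. By Lemma \ref{recog}(1), $c$
is invertible and $EK$ is $\Phi$-cocontinuous. Hence $EK$ preserves the colimit
$E\ol G$ for each $G\colon B\to PA$, and so $K$ respects $\ol G$. Thus $X$ is
$P$-cocomplete.

For the last assertion, (1) and (2) show that $EJ$ is $\Phi$-cocontinuous if and
only if every $E\ell_{J,F}$ is invertible. By (1) this holds if and only if every
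$\ell_{J,F}$ is invertible, which says that $J$ is a $P$-homomorphism.
\end{proof}

\begin{cor}\label{char}
For a KZ doctrine $(P,y)$ on a small 2-category $\sC$, the following are
equivalent:

(1) $P$ is locally fully faithful;

(2) there are a small category $\bB$, a small set $\Phi$ of weights and a fully
faithful 2-functor $E\colon\sC\to[\bB,\Cat]$ along which $P$ is the restriction
of the free $\Phi$-cocompletion doctrine, in the sense that there are
equivalences $EPA\simeq\Phi(EA)$ commuting with the units up to isomorphism.

\noindent In this case $E$ may be chosen so that $P$-cocomplete objects,
$P$-homomorphisms and $P$-admissible 1-cells are exactly those sent to
$\Phi$-cocomplete objects, $\Phi$-cocontinuous 1-cells and 1-cells whose nerve
factors up to isomorphism through $\Phi(EA)$.
\end{cor}

\begin{proof}
Assume (1). The 2-functor of Theorem \ref{main} is fully faithful by part (1) of
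that theorem, and the equivalences come from part (3), Proposition \ref{exist}
and the uniqueness of free cocompletions. The last sentence is parts (4) and (5).
Conversely, (2) and Proposition \ref{exist} make $Ey_A$ fully faithful, and a
fully faithful 2-functor reflects this property.
\end{proof}

\begin{rem}
A fully faithful 2-functor reflects absolute left liftings, so Theorem
\ref{main}(4) recovers the lifting axiom in Walker's theorem. It also supplies
the correct form of axiom (d) for a KZ doctrine: $\varphi\colon y_A\To RL$
exhibits a left extension whenever it exhibits an absolute left lifting \emph{in
$\sD$}.

The 1-cells $EV\to\wh{EZ}$ are the internal profunctors between $EV$ and $EZ$,
and \eqref{colim} is the usual definition of a colimit weighted by a profunctor.
In the situation of Corollary \ref{char}, these profunctors therefore give a
proarrow equipment \cite{wood} on $\sC$ itself, in which $P$ is the free
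cocompletion under a set of weights.
\end{rem}

\begin{rem}
Our diagrams are 1-cells of $\sD$, as is usual for Yoneda structures. In internal
category theory one also considers diagrams
$M\colon\bB(U,-)\times EA\to\cZ$ which depend on a stage $U$, weighted by objects
$w\in UPA$. For $\cZ=EX$ this adds nothing. By Lemma \ref{rigid}(2), such an $M$
either comes from $\sC$ or is constant at some $z\in UX$. Each functor
$TPA(y-,\sigma w)$ is representable, and so has a connected category of elements.
Hence a constant diagram has colimit $z$, and this colimit is stable under change
of stage and is preserved by every 1-cell.
\end{rem}

We finish with three examples which limit how far the theorem can be improved.

\begin{rem}\label{enlarge}
\emph{Both the 2-category and the presheaf objects must be enlarged.} Let $\sC$
be the monoid $(\mathbb{N},+)$, regarded as a 2-category with one object $A$ and
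only identity 2-cells. The identity doctrine on $\sC$ is locally fully faithful.
If $A$ were admissible for some Yoneda structure on $\sC$, the right ideal
property would make every $L\in\mathbb{N}$ admissible. The 2-cell $\chi_L$ would
then give $Y=A(L,1)+L$, which is impossible for $L>Y$.

Similarly, let $E$ embed $\sC$ fully faithfully in a 2-category with a Yoneda
structure for which $EA$ is admissible. If $Ey_A$ were the Yoneda embedding of
$EA$, the nerve of $EL$ would have the form $ER$, and $\chi_{EL}$ would give
$0=R+L$. This is impossible for $L=1$.
\end{rem}

\begin{rem}\label{comma}
\emph{The embedding cannot in general preserve comma objects.} We use the example
of \cite[Remark 9]{walker}. For the free $\Cat$-enriched cocompletion we have
$P\mathbf{1}=\Cat$. Let $g\colon\mathbf{1}\to\Cat$ pick out the one-object
category $\mathbb{N}$. The comma object $y_{\mathbf{1}}/g$ is $\mathbf{1}$, and
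its universal 2-cell is the non-invertible functor $\mathbf{1}\to\mathbb{N}$.
Suppose a fully faithful $E$ satisfied Theorem \ref{main}(2) and preserved this
comma object. Taking $F=y_{\mathbf{1}}$, we would find that the image of this
2-cell exhibits a left extension along an identity. It would then be invertible,
a contradiction.
\end{rem}

\begin{rem}\label{relsharp}
\emph{For relative doctrines, the restriction on $Z$ in Theorem \ref{main}(1)
cannot be dropped}, even if the doctrine is locally fully faithful. Consider
posets with an action of the group of order two. Let $A$ be the free orbit,
discretely ordered, and let $PA$ be its poset of non-empty subsets. With
$P1=1$, this gives a locally fully faithful doctrine relative to $\{1,A\}$ on the
full sub-2-category with objects $1$, $A$ and $PA$; the left extensions are given
by unions. Let $\top\colon1\to PA$ pick out the whole orbit.

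Form $\sC$ by adjoining an object $Z$, with only the identity as an outgoing
1-cell. For each old object $V$, the poset $\sC(V,Z)$ is $\sC(V,PA)$ together
with a new element $h_V$. The new elements are stable under precomposition, and
we declare $h_V\le F$ if and only if $ya\le F$ for some $a\colon V\to A$. Let
$H=h_1$, and let $M\colon PA\to Z$ correspond to $1_{PA}$. There is a 2-cell
$\theta\colon H\,!\To My$, where $!\colon A\to1$. There is no 2-cell
$H\To M\top$, because $A$ has no fixed point.

Let $E$ be any 2-functor into some $[\bB,\Cat]$ satisfying parts (2) and (3) of
the theorem. Then \eqref{exact} holds for $G={!}$, giving bijections
\[
\int^{a}(E1)_T(t,{!}a)\times(EPA)_T(ya,\top t')\cong(E1)_T(t,t')
\]
natural in $t$, $t'$ and $T$. The formula
$(g,\beta)\mapsto M\beta\circ\theta_a\circ Hg$ defines a natural map from this
coend to $(EZ)_T(Ht,M\top t')$. The images of the identities form a 2-cell
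$EH\To E(M\top)$, and so $E$ is not full on 2-cells.
\end{rem}

\section{Future Work}

Remark \ref{comma} leaves open which doctrines on a finitely complete 2-category
admit an embedding as in Corollary \ref{char} that also preserves finite limits.
It would also be of interest to know whether internal categories can be replaced
by categories enriched in a symmetric monoidal category, and to compare our
cocompletions with those of \cite{AM}, whose universal property is double
categorical rather than 2-categorical.

\begin{thebibliography}{99}

\bibitem{AM} N.~Arkor and D.~McDermott, \emph{Presheaves and cocompletions in
formal category theory}, arXiv:2604.22370, 2026.

\bibitem{ASS} N.~Arkor, P.~Saville and A.~Slattery, \emph{Bicategories of
algebras for relative pseudomonads}, arXiv:2501.12510, 2025.

\bibitem{barr} M.~Barr, \emph{Exact categories}, in Exact Categories and
Categories of Sheaves, Lecture Notes in Math. 236, Springer, 1971.

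\bibitem{BF} M.~Bunge and J.~Funk, \emph{On a bicomma object condition for
KZ-doctrines}, J. Pure Appl. Algebra 143 (1999), 69--105.

\bibitem{DL} I.~Di Liberti and F.~Loregian, \emph{On the unicity of formal
category theories}, arXiv:1901.01594, 2019.

\bibitem{FGHW} M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel, \emph{Relative
pseudomonads, Kleisli bicategories, and substitution monoidal structures},
Selecta Math. 24 (2018), 2791--2830.

\bibitem{kelly} G.~M. Kelly, \emph{Basic Concepts of Enriched Category Theory},
Cambridge University Press, 1982.

\bibitem{kock} A.~Kock, \emph{Monads for which structures are adjoint to units},
J. Pure Appl. Algebra 104 (1995), 41--59.

\bibitem{koud} S.~R. Koudenburg, \emph{Formal category theory in augmented
virtual double categories}, Theory Appl. Categ. 41 (2024); arXiv:2205.04890.

\bibitem{MW} F.~Marmolejo and R.~J. Wood, \emph{Kan extensions and lax idempotent
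pseudomonads}, Theory Appl. Categ. 26 (2012), 1--29.

\bibitem{myers} D.~J. Myers, \emph{A Yoneda-style embedding for virtual
equipments}, arXiv:2003.02124, 2020.

\bibitem{PCW} A.~J. Power, G.~L. Cattani and G.~Winskel, \emph{A representation
result for free cocompletions}, J. Pure Appl. Algebra 151 (2000), 273--286.

\bibitem{streetfib} R.~Street, \emph{Fibrations and Yoneda's lemma in a
2-category}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974,
104--133.

\bibitem{streetcosmoi} R.~Street, \emph{Cosmoi of internal categories}, Trans.
Amer. Math. Soc. 258 (1980), 271--318.

\bibitem{SW} R.~Street and R.~Walters, \emph{Yoneda structures on 2-categories},
J. Algebra 50 (1978), 350--379.

\bibitem{walker} C.~Walker, \emph{Yoneda structures and KZ doctrines}, J. Pure
Appl. Algebra 222 (2018), 1375--1387. Numbering follows arXiv:1703.08693.

\bibitem{weber} M.~Weber, \emph{Yoneda structures from 2-toposes}, Appl. Categ.
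Structures 15 (2007), 259--323.

\bibitem{wood} R.~J. Wood, \emph{Abstract pro arrows I}, Cahiers Topologie
G\'eom. Diff\'erentielle 23 (1982), 279--290.

\bibitem{zob} V.~Z\"oberlein, \emph{Doctrines on 2-categories}, Math. Z. 148
(1976), 267--279.

\end{thebibliography}

\end{document}
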